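\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[The covering theorem for Kleinian singularities]{A short proof of Bridgeland's covering theorem for Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Dh}{\hat{\mathcal D}}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf RHom}}
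\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Bridgeland showed that the regular orbit space of a finite or affine Weyl group of type ADE is covered by a component of a space of stability conditions, and identified the deck group. We give an elementary proof, including faithfulness of the action. It rests on a gap in the set of phases and an induction on a number of roots, and uses no deformation theorem, wall-and-chamber theorem or moduli space.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the two main theorems of \cite{Br3}, which describe stability conditions on the triangulated categories attached to a Kleinian singularity. One argument handles both theorems. From the theory of stability conditions it takes only the definitions and the correspondence with stability functions on hearts.

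\subsection{}
Fix a non-trivial finite subgroup $G\subset\SL_2(\C)$, with irreducible representations $\rho_0,\dots,\rho_n$, of which $\rho_0$ is the trivial one. Put $\T=\D^b\Coh_G(\C^2)$ and $S_i=\rho_i\otimes\OO_0$. Write $\A$ for the category of iterated extensions of the sheaves $S_1,\dots,S_n$, and $\hat\A$ for that of $S_0,\dots,S_n$. The complexes with cohomology in $\A$, respectively $\hat\A$, form triangulated subcategories $\D\subset\Dh\subset\T$.

Each $S_i$ is spherical, and so has a Seidel--Thomas twist $\Phi_i$ \cite{ST}. Set
\[\Br(\D)=\langle\Phi_1,\dots,\Phi_n\rangle\subset\Aut(\D),\qquad
\Br(\Dh)=\langle\Phi_0,\dots,\Phi_n\rangle\subset\Aut(\Dh).\]
The Grothendieck groups $K(\D)$ and $K(\Dh)$ are the finite and affine root lattices given by the McKay graph of $G$. Their Weyl groups $W$ and $\hat W$ act on $\h=\Hom(K(\D),\C)$ and $\hat\h=\Hom(K(\Dh),\C)$. The subsets $\h^\reg$ and $\hat\h^\reg$ consist of the homomorphisms which vanish on no root, real or imaginary. Here are Theorems 1.1 and 1.3 of \cite{Br3}.

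\begin{thm}[Bridgeland]\label{finite}
The central charge makes a connected component of $\Stab(\D)$ into a covering space of $\h^\reg/W$. This component is invariant under $\Br(\D)$, which maps isomorphically onto the group of deck transformations.
\end{thm}

\begin{thm}[Bridgeland]\label{affine}
The central charge makes a connected component of $\Stab(\Dh)$ into a covering space of $\hat\h^\reg/\hat W$. This component is invariant under $\Br(\Dh)\times\Z$, where $1\in\Z$ acts as $[2]$, and this product maps isomorphically onto the group of deck transformations.
\end{thm}

\subsection{}
Theorem \ref{finite} in type $A$ is due to Thomas \cite{Th}. The general proof in \cite{Br3} starts from an abstract connected component and works out what it contains. It uses the deformation theorem of \cite{Br1}, and carries over from K3 surfaces \cite{Br2} both the covering property and the results on variation of stable objects. Paths are then put in general position and followed across walls. In the affine case, central charges vanishing on the imaginary roots are excluded by means of moduli of $G$-constellations \cite{CI}. Ikeda \cite{Ik} and Heng and Licata \cite{HL} have developed this strategy for Kac--Moody root systems and Coxeter systems, and Hirano and Wemyss \cite{HW} have proved an analogue for flops.

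We need none of the steps just listed. Let $U$ be the open set on which all the $S_i$ in the category have phases in $(0,1)$. Let $\Sigma$ be the union of its images under twists and rotations. This set is open by construction, and we make two observations.
\begin{enumerate}
\item Every stability condition, in any component, has a gap in its phases. After a rotation its heart is therefore shared by all its neighbours (Lemma \ref{gap}).
\item A point of $\Sigma$ whose central charge is non-real on every root has the standard heart, up to twists and a shift (Proposition \ref{sheets}).
\end{enumerate}
Together they show that $\Sigma$ is closed, with no separate discussion of degenerate central charges. The second also exhibits the sheets of the covering.

\subsection{}
Several of the ingredients have appeared before. Dimitrov, Haiden, Katzarkov and Kontsevich \cite[\S3]{DHKK} used roots to control the phases for Dynkin and Euclidean quivers, and Lemma \ref{gap} is the same argument in a 2-Calabi--Yau category. Otani and Wu \cite{OW} rotate to finite length hearts to prove connectedness for acyclic quivers. The closest precedent for our method is the work of Woolf \cite{Wo} and of Qiu and Woolf \cite{QW}, who assemble components from finite length hearts under finiteness hypotheses that fail for $\Dh$. In particular, \cite[Lemma 3.7]{QW} is a closedness criterion assuming a uniform lower bound for phase gaps. We use the gap at the limit point instead, and so need no uniformity.

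The relation between twists and tilts behind Lemma \ref{descent} is already in \cite{Br3}; much finer results on tilted hearts are due to Shimpi \cite{Sh}. As in \cite{HW}, the covering property is obtained from the group action. Faithfulness was first addressed in a remark added to the arXiv version of \cite{Br3}, after Wemyss noticed that it had not been proved. Lemma \ref{rigid} takes from that remark the idea of restricting away from the singular point, and the reduction of the finite case to the affine one. It replaces the geometry of the minimal resolution by Hartogs' theorem on $\C^2$.

\section{Background}

From now on we omit the hats, and speak of the \emph{finite case}, with index set $I=\{1,\dots,n\}$, and the \emph{affine case}, with $I=\{0,\dots,n\}$. The letter $B$ stands for $\Br(\D)$ in the finite case and for $\Br(\D)\times\Z$ in the affine case.

\subsection{}\label{cats}
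The standard t-structure on $\T$ restricts to a bounded t-structure on $\D$. Its heart $\A$ has finite length, with simple objects $S_i$ for $i\in I$. The canonical bundle of $\C^2$ is equivariantly trivial and objects of $\D$ have finite support. So morphism spaces in $\D$ are finite-dimensional, and Serre duality reads
\[\Hom^k(E,F)\cong\Hom^{2-k}(F,E)^*.\]
The Koszul resolution gives $\Hom^k(S_i,S_j)=\Hom_G(\rho_i,\rho_j\otimes\bigwedge^k\C^2)$. Thus $S_i$ is spherical, and for $i\ne j$ these groups are concentrated in degree one, where the dimension is the number $a_{ij}$ of edges from $i$ to $j$ in the McKay graph.

The twist $\Phi_i$ is an autoequivalence of $\T$ \cite{ST}, with a functorial triangle
\begin{equation}\label{twist}
\RHom(S_i,E)\otimes S_i\lra E\lra\Phi_i(E).
\end{equation}
Concretely, as in \cite[\S6]{IR}, identify equivariant sheaves with modules over $A=\C[x,y]*G$, and let $\mathfrak m_i\subset A$ be the annihilator of $S_i$. Then \eqref{twist} comes from applying $\RHom_A(-,E)$ to the sequence of bimodules $0\to\mathfrak m_i\to A\to\End_\C(S_i)\to0$. As $A$ has finite global dimension,
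\begin{equation}\label{kernel}
\Phi_i\cong\RHom_A(\mathfrak m_i,A)\Lotimes_A-,\qquad \Phi_i^{-1}\cong\mathfrak m_i\Lotimes_A-.
\end{equation}

\begin{lemma}\label{simples}
For distinct $i,j\in I$ one has $\Phi_i^{\pm1}(S_i)\cong S_i[\mp1]$ and $\Phi_i^{\pm1}(S_j)\in\A$.
\end{lemma}

\begin{proof}
From \eqref{twist} we get $\Phi_i(S_i)\cong S_i[-1]$ and a triangle $S_j\to\Phi_i(S_j)\to S_i^{\oplus a_{ij}}$. Applying $\Phi_i^{-1}$ and rotating gives a triangle $S_i^{\oplus a_{ij}}\to\Phi_i^{-1}(S_j)\to S_j$.
\end{proof}

\subsection{}
In the basis $\alpha_i=[S_i]$ of $K(\D)$ the Euler form $\chi$ is the Cartan matrix, and $\Phi_i$ acts as the simple reflection $s_i$. Hence $B$ acts on $K(\D)$ through $W$. We use the following textbook facts on finite and affine root systems of type ADE \cite[Chapters 3, 5, 6]{Ka}. The set of roots is
\[\Lambda=\{v\in K(\D):v\neq0,\ \chi(v,v)\le2\}=\Lambda_+\sqcup-\Lambda_+,\]
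where $\Lambda_+$ consists of the roots with non-negative coordinates. The reflection $s_i$ permutes $\Lambda_+\setminus\{\alpha_i\}$, and only the identity of $W$ preserves $\Lambda_+$. In the finite case $\Lambda$ is finite. In the affine case $\Lambda\cup\{0\}$ is a finite union of cosets of $\Z\delta$, for a $W$-invariant positive root $\delta$.

Define
\begin{align*}
R&=\{Z\in\h:\Im Z(\alpha_i)>0\text{ for all }i\in I\},\\
\Omega&=\{Z\in\h:\Im Z(\alpha)\ne0\text{ for all }\alpha\in\Lambda,\text{ and }\Im Z(\delta)>0\},
\end{align*}
where the condition on $\delta$ is omitted in the finite case. The set $\Omega$ is $W$-invariant and contains $R$. For $Z\in\Omega$ let $\ell(Z)$ be the number of $\alpha\in\Lambda_+$ with $\Im Z(\alpha)<0$. This is finite in the affine case too: for fixed $\beta$, the class $\beta+m\delta$ is not positive when $m\ll0$, and $\Im Z(\beta+m\delta)>0$ when $m\gg0$. Since $s_i$ permutes $\Lambda_+\setminus\{\alpha_i\}$,
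\begin{equation}\label{length}
\Im Z(\alpha_i)<0\implies\ell(s_iZ)=\ell(Z)-1.
\end{equation}

\begin{lemma}\label{chambers}
One has $\Omega=\bigsqcup_{w\in W}wR$ and $\h^\reg=\bigcup_{t\in\R}e^{\ii\pi t}\Omega$.
\end{lemma}

\begin{proof}
Induction using \eqref{length} moves any point of $\Omega$ into $R$. If $wR$ meets $R$ then $w$ preserves $\Lambda_+$, so $w=1$. Clearly $e^{\ii\pi t}\Omega\subset\h^\reg$. Conversely, if $Z\in\h^\reg$, then for all but countably many $t$ the map $e^{\ii\pi t}Z$ is non-real on every root, so that it or its negative lies in $\Omega$.
\end{proof}

\subsection{}\label{stab}
Our conventions are those of \cite{Br1}. Let $\sigma=(Z,\PP)$ be a stability condition. The extreme phases in the Harder--Narasimhan filtration of $E\neq0$ are written $\phi^\pm_\sigma(E)$. For an interval $J$, the objects with all their phases in $J$ form an extension-closed subcategory $\PP(J)$. The heart of $\sigma$ is $\PP((0,1])$. Recall that two hearts of bounded t-structures coincide as soon as one contains the other.

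A finite length heart, together with a homomorphism $Z$ sending its non-zero objects into the upper half-plane, determines a unique stability condition \cite[Propositions 2.4 and 5.3]{Br1}. For $E$ in this heart, $\pi\phi^+(E)$ is the greatest argument of $Z$ on a non-zero subobject of $E$, and $\pi\phi^-(E)$ is the least argument on a non-zero quotient.

The points of $\Stab(\D)$ are the locally finite stability conditions, meaning that $\PP(J)$ has finite length for all short enough intervals $J$. For these, each non-zero $\PP(\phi)$ contains a stable object. By the definition of the topology \cite[\S6]{Br1}, a basis of neighbourhoods of $\sigma$ is given, for small $\epsilon>0$, by the sets of $\sigma'=(Z',\PP')$ with
\begin{equation}\label{top}
\sup_{E\ne0}|\phi^\pm_{\sigma'}(E)-\phi^\pm_\sigma(E)|<\epsilon,\qquad
\sup_{E\ \sigma\text{-semistable}}\frac{|Z'(E)-Z(E)|}{|Z(E)|}<\sin\pi\epsilon.
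\end{equation}
The functions $\phi^\pm(E)$ and the central charge map $\ZZ\colon\Stab(\D)\to\h$ are continuous.

An autoequivalence $\Phi$ sends $\sigma$ to $(Z\circ\Phi^{-1},\Phi\PP)$. The \emph{rotation} of $\sigma$ by $t\in\R$ is the stability condition $\sigma_t$ with central charge $e^{-\ii\pi t}Z$ and slicing $\phi\mapsto\PP(\phi+t)$. These actions are continuous and commute with each other, and $\sigma_m=\sigma[m]$ for $m\in\Z$.

\section{The results}

Put
\[U=\{(Z,\PP)\in\Stab(\D):\A\subset\PP((0,1))\},\qquad
\Sigma=\bigcup_{g\in B,\ t\in\R}gU_t,\]
where $U_t$ is the rotation of $U$ by $t$. We shall show that $\Sigma$ is the component in Theorems \ref{finite} and \ref{affine}.

\subsection{}
We begin with two local statements, of which the first is standard.

\begin{lemma}\label{chart}
The set $U$ is open, its points have heart $\A$, and $\ZZ\colon U\to R$ is a homeomorphism.
\end{lemma}

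\begin{proof}
The set $U$ is cut out by the finitely many open conditions $0<\phi^\pm(S_i)<1$. The heart of a point of $U$ contains $\A$, hence equals $\A$, and its central charge lies in $R$. Conversely, each $Z\in R$ gives a unique stability condition with heart $\A$. Choose $\eta>0$ such that all the $Z(\alpha_i)$ have phases in $[\eta,1-\eta]$. Then $\A=\PP([\eta,1-\eta])$, so $\PP(J)$ lies in a shift of $\A$ whenever $J$ is shorter than $2\eta$. This stability condition is therefore locally finite, and lies in $U$.

It remains to see that it depends continuously on $Z$. Let $0<c<1$, and suppose that $|Z'(\alpha_i)-Z(\alpha_i)|\le c\Im Z(\alpha_i)$ for all $i$. Summing over composition factors gives $|Z'(E)-Z(E)|\le c|Z(E)|$ for all non-zero $E\in\A$. The arguments of $Z(E)$ and $Z'(E)$ then differ by at most $\arcsin c$. So $\pi\phi^\pm(E)$ changes by at most $\arcsin c$ for $E\in\A$, and hence, on passing to the extreme cohomology sheaves, for every $E\neq0$. Thus \eqref{top} holds once $c<\sin\pi\epsilon$.
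\end{proof}

\begin{lemma}\label{gap}
Every point of $\Stab(\D)$ has a rotation $\sigma=(Z,\PP)$ such that $\PP(1)=0$ and all stability conditions near $\sigma$ have the same heart as $\sigma$.
\end{lemma}

\begin{proof}
A stable object $E$ has $\End(E)=\C$ and $\Hom^k(E,E)=0$ for $k<0$. By Serre duality $\chi(E,E)=2-\dim\Hom^1(E,E)\le2$, so $[E]$ is a root. Hence if $\PP(\phi)\neq0$, then $e^{\ii\pi\phi}$ is the direction of a non-zero element of $Z(\Lambda)$.

In the finite case, or if $Z(\delta)=0$, the set $Z(\Lambda)$ is finite. Otherwise it lies in finitely many arithmetic progressions with difference $Z(\delta)$, and its directions can accumulate only at those of $\pm Z(\delta)$. In every case they miss an arc of the circle. After a rotation we therefore have $\PP((0,1])=\PP((\epsilon,1-\epsilon))$ for some small $\epsilon>0$. If $\sigma'$ satisfies \eqref{top}, its heart contains this category, and so equals it.
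\end{proof}

\subsection{}
The next lemma lifts the induction \eqref{length} from $W$ to $\Br(\D)$. Set $J_+=(0,2]$ and $J_-=(-1,1]$.

\begin{lemma}\label{descent}
Fix a sign, and let $\sigma=(Z,\PP)\in\Stab(\D)$ satisfy $Z\in\Omega$ and $\A\subset\PP(J_\pm)$.
\begin{itemize}
\item[(a)] If $Z\in R$ then $\sigma\in U$.
\item[(b)] If $\Im Z(\alpha_i)<0$ then $\Phi_i^{\mp1}(\sigma)$ satisfies the same hypotheses as $\sigma$.
\end{itemize}
Consequently $\sigma\in\Br(\D)\cdot U$.
\end{lemma}

\begin{proof}
Write $J_\pm=(c-1,c+1]$. Cutting the Harder--Narasimhan filtration of a simple object $S_j$ at $c$ gives a triangle
\[E\lra S_j\lra F,\qquad E\in\PP((c,c+1]),\quad F\in\PP((c-1,c]).\]
For $k\ge1$ the objects of $\A[-k]$ have phases $\le c$, and those of $\A[k]$ have phases $>c$. So $\Hom(E,\A[-k])=0=\Hom(\A[k],F)$. Thus $E$ has no cohomology sheaves in positive degrees, and $F$ has none in negative degrees. By the long exact sequence, the triangle is a short exact sequence in $\A$, and so $E$ or $F$ is zero. The sign of $\Im Z(\alpha_j)$ decides which. Writing $\mathcal H=\PP((0,1])$, we have
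\[S_j\in\mathcal H\ \text{ if }\Im Z(\alpha_j)>0,\qquad S_j\in\mathcal H[\pm1]\ \text{ if }\Im Z(\alpha_j)<0.\]

In case (a) this gives $\A\subset\mathcal H$. Hence $\A=\mathcal H$, and $\PP(1)=0$ because $Z\in R$.

In case (b), Lemma \ref{simples} gives $\Phi_i^{\pm1}(S_i)\cong S_i[\mp1]\in\mathcal H$, and $\Phi_i^{\pm1}(S_j)\in\A$ for $j\ne i$. All these objects lie in $\PP(J_\pm)$. Therefore $\Phi_i^{\pm1}(\A)\subset\PP(J_\pm)$, which is the required inclusion for $\Phi_i^{\mp1}(\sigma)$. The new central charge is $s_iZ\in\Omega$, so the last assertion follows from \eqref{length} by induction on $\ell(Z)$.
\end{proof}

\begin{prop}\label{sheets}
One has $\Sigma\cap\ZZ^{-1}(\Omega)=B\cdot U$.
\end{prop}

\begin{proof}
The inclusion $\supset$ is clear. A point of $U_t$ has $\A=\PP((-t,1-t])$, and for $|t|\le1$ this interval lies in $J_+$ or $J_-$. So Lemma \ref{descent} gives
\begin{equation}\label{rot}
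U_t\cap\ZZ^{-1}(\Omega)\subset B\cdot U
\end{equation}
for $|t|\le1$. Next, $B\cdot U$ is invariant under $[\pm2]$. In the affine case this holds by the definition of $B$. In the finite case $-R\subset\Omega$, so \eqref{rot} with $t=\pm1$ shows that $B\cdot U$ is even invariant under $[\pm1]$. Hence \eqref{rot} holds for all $t$. Now apply the elements of $B$, which preserve $\ZZ^{-1}(\Omega)$.
\end{proof}

\subsection{}
The following lemma is needed only for faithfulness.

\begin{lemma}\label{rigid}
If $g\in B$ satisfies $g(S_i)\cong S_i$ for all $i\in I$, then $g=1$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a word in $\Phi_0^{\pm1},\dots,\Phi_n^{\pm1}$, acting on $\T$. The affine case follows from this claim: \emph{if $m\in\Z$ and $\Psi(S_i)\cong S_i[m]$ for $0\le i\le n$, then $m=0$ and $\Psi\cong\mathrm{id}$.}

By \eqref{kernel} we have $\Psi\cong T\Lotimes_A-$ for a complex of bimodules $T$. As an object of $\T$ it is $\Psi(A)$, where $A$ is the vector bundle $\OO\otimes\C[G]$. Let $u$ be the inclusion of $\C^2\setminus\{0\}$ in $\C^2$. The triangle \eqref{twist} gives isomorphisms of functors $u^*\Phi_i\cong u^*$, and hence $u^*\Psi\cong u^*$. In particular $u^*T\cong u^*A$. By naturality, this isomorphism respects right multiplication by $A$.

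The groups $\Hom^k(T,S_i)\cong\Hom^{k-m}(A,S_i)$ vanish for all $i$ when $k\ne m$. So the minimal free resolution of $T$ over the local ring of the origin is concentrated in degree $-m$. The support of $H^0(T)$ contains $\C^2\setminus\{0\}$, and therefore the origin. Thus $m=0$, and $T$ is a vector bundle in degree zero. Hartogs' theorem now gives isomorphisms of bimodules
\[H^0(T)\cong\Gamma(u^*H^0(T))\cong\Gamma(u^*A)\cong A,\]
which proves the claim.

In the finite case, represent $g$ by a word $\Psi$ not involving $\Phi_0$. By the claim it suffices to show that $E=\Psi(S_0)$ is isomorphic to $S_0$. The exact functor of $G$-invariant sections kills $S_1,\dots,S_n$, so by \eqref{twist} it takes the same value on $E$ as on $S_0$. Hence $S_0$ occurs exactly once among the composition factors of the cohomology sheaves of $E$, and does so in degree zero. Since $\Psi$ fixes $S_1,\dots,S_n$, we also have
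\[\Hom^k(S_i,E)=0=\Hom^k(E,S_i)\qquad\text{for }i\ge1,\ k\le0.\]
So every simple subobject of the lowest cohomology sheaf of $E$, and every simple quotient of the highest, is $S_0$. Both sheaves are then in degree zero, and $E$ is a sheaf having $S_0$ as a subobject and as a quotient. The composite $S_0\to E\to S_0$ is non-zero because $S_0$ occurs only once. Thus $S_0$ is a summand of $E$, and $\End(E)=\C$ forces $E\cong S_0$.
\end{proof}

\subsection{}
It remains to put these facts together.

\begin{proof}[Proof of Theorems \ref{finite} and \ref{affine}]
The set $\Sigma$ is open, and is invariant under $B$ and under rotations. By Lemmas \ref{chambers} and \ref{chart} its image under $\ZZ$ is $\h^\reg$.

\smallskip
\emph{The set $\Sigma$ is closed.} Let $\sigma=(Z,\PP)$ lie in its closure. We may rotate $\sigma$ as in Lemma \ref{gap}, and choose $\tau\in\Sigma$ in an open neighbourhood of $\sigma$ on which the heart is constant. After a small rotation of $\tau$, its central charge is non-real on every root. Then Proposition \ref{sheets} applies to $\tau$ or to $\tau[-1]$. So the common heart of $\tau$ and $\sigma$ is $g(\A)[k]$ for some $g\in B$ and $k\in\{0,1\}$. As $\PP(1)=0$, this says that $\sigma\in gU_k\subset\Sigma$.

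\smallskip
\emph{The set $\Sigma$ is a connected component.} By Lemma \ref{chart} the union $\bigcup_tU_t$ is connected. Let $\Sigma_0$ be the component of $\Stab(\D)$ containing it. Then $\Sigma_0$ is invariant under shifts, and $\Sigma_0\subset\Sigma$ because $\Sigma$ is open and closed.

Given $i\in I$, choose $Z\in s_iR$ with $\Re Z(\alpha_j)<0$ for all $j$. This is possible because membership of $s_iR$ depends only on $\Im Z$. Since $-\ii Z\in R$, there is a point $\sigma=(Z,\PP)\in U_{-1/2}$, and it has $\A\subset\PP(J_+)$. Parts (b) and (a) of Lemma \ref{descent} show that $\Phi_i^{-1}(\sigma)\in U$. So $\Phi_i$ preserves $\Sigma_0$. Therefore $B$ preserves $\Sigma_0$, and $\Sigma_0=\Sigma$.

\smallskip
\emph{The map $p\colon\Sigma\to\h^\reg/W$ is a covering with deck group $B$.} By Proposition \ref{sheets}, the preimage of the open set $\Omega/W$ is the union of the open sets $gU$ for $g\in B$. By Lemmas \ref{chambers} and \ref{chart}, each of them maps homeomorphically onto $\Omega/W$.

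These sets are pairwise disjoint. Indeed, suppose that $gU$ meets $U$. Then $g$ preserves $\A$, so it permutes the $S_i$. Its image $w\in W$ satisfies $wR\cap R\ne\emptyset$, so $w=1$ and the permutation is trivial. Lemma \ref{rigid} gives $g=1$.

Rotating, we get the same description over each open set $e^{\ii\pi t}\Omega/W$, and by Lemma \ref{chambers} these sets cover $\h^\reg/W$. Hence $p$ is a covering map, and $B$ acts simply transitively on every fibre. Since $\Sigma$ is connected, a deck transformation is determined by its value at one point. So $B$ maps isomorphically onto the group of deck transformations.
\end{proof}

\end{document}
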